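# Critical Filling of a 3D Wedge: Proof of the Universal Roughness Exponent for Long-Ranged Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the full interfacial Hamiltonian of a 3D wedge has a continuous filling transition when the stiffness exceeds a fixed threshold and the binding potential decays as $\ell^{-p}$ with $0<p\le2$. This range includes dispersion forces. We also determine the critical exponents, $\beta_0=\nu_x=1/p$, $\nu_y=1/p+1/2$ and $\nu_\perp=1/4$. These values were predicted by Parry, Rascón and Wood, but have rested on mean-field theory or on a reduction to a few fluctuating modes. Here every mode is kept, and the upper and lower bounds agree up to constant factors. The lower bound on the roughness holds at every small distance $t$ from the transition, and the upper bound holds on average over each interval $[t,2t]$. The proof is built on two exact sum rules.

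---

Two questions have remained open since Parry, Rascón and Wood [1] predicted that the interfacial roughness at 3D wedge filling diverges as $(T_F-T)^{-1/4}$, whatever the range of the forces. The first is whether the transition is continuous at all once every capillary wave is included. The second is whether the soft mode along the wedge has the stiffness that mean-field (MF) theory assigns to it, since the exponent $1/4$ depends on this. Reference [1] uses a Gaussian expansion about the MF profile [2] and a one-dimensional "breather-mode" Hamiltonian for the mid-point height. Later work has examined the functional measure of this reduced model [3,4], added tilt and torsional modes [5], and solved it for dispersion forces [4], always assuming the reduction. Ising simulations [6] concern short-ranged forces, and density functional studies [7] are of MF type. Unreduced models have been solved in two dimensions [8,9], but we know of no such determination of the exponents in three.

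This article answers both questions for dispersion forces and for all power-law potentials of longer range. We apply the transfer matrix across the wedge, where no reduction is needed. This gives two exact sum rules, which replace the MF equations for the height and for the structure factor. Correlation inequalities then control the fluctuation terms in them. The values of the exponents are those of [1]. What is new is the pair of sum rules and the proof that the full model has these exponents. Other sum rules for interfaces and wedges are given in [10].

Consider a shallow wedge of tilt angle $\alpha$ at bulk coexistence. We use the Hamiltonian of [1,2], with $k_BT=1$ and binding potential $W=\Sigma w$. A short-distance cutoff is supplied by dividing the wedge, along its length, into an even number $N$ of rows with periodic boundary conditions:

$$H=\Sigma\sum_{j}\int dx\left[\tfrac12\ell_j'(x)^2+\tfrac12(\ell_{j+1}-\ell_j)^2+w(\ell_j-\alpha|x|)\right].\tag{1}$$

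Write $\eta_j=\ell_j-\alpha|x|$ for the height above the wall, $a_j=\eta_{j+1}-\eta_j$, and $\phi_j=\eta_j(0)$. We set $\eta_j=0$ at the outer edges of the walls and send the edges to infinity at fixed $N$. The potential is a single well without a barrier, with heights measured from its minimum. Precisely, we assume:

- $w$ is $C^3$, with $w''$ and $w'''$ bounded.
- $w'(\eta)/\eta$ is positive, and is bounded away from zero for $\eta\le1$.
- As $\eta\to\infty$, $w$ and its first three derivatives are asymptotic to $-A\eta^{-p}$ and its derivatives, with $A>0$.

An example is $w=-A(1+\eta^2)^{-p/2}$ for $\eta\ge0$, continued as $-A+pA\eta^2/2$ for $\eta<0$.

Let $\theta$ be the true contact angle, so that $\Sigma\theta^2/2$ is the free energy per unit area gained by binding the interface to a planar wall of $N$ rows. We approach filling by increasing $\alpha$, and put

$$t=\tfrac12(\theta^2-\alpha^2),\qquad L=(A/t)^{1/p}.$$

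The mid-point height is $h=\langle\phi_j\rangle$ and the roughness is given by $\xi_\perp^2=\mathrm{Var}\,\phi_j$. The structure factor is $S(q)=\sum_je^{iqj}\,\mathrm{Cov}(\phi_0,\phi_j)$, and $\omega=2|\sin(q/2)|$. The correlation length along the wedge is $\xi_y=S(0)/2\xi_\perp^2$. Finally, $\xi_x$ is the distance at which the excess profile $\chi(x)=\langle\eta_j(x)\rangle-\langle\eta_j\rangle_\pi$ falls to $\chi(0)/2$. The subscript $\pi$ denotes the planar wall, $\alpha=0$.

**Theorem.** *Let $0<p\le2$. There are constants $\Sigma_0$ and $C_0$, depending only on $w$ and with $C_0=0$ if $p<2$, such that the following holds for each $\Sigma\ge\Sigma_0$. As $t\to0^+$, uniformly in even $N\ge L^3$,*

$$1-\frac{C_0}{\Sigma}-o(1)\le\frac hL\le1+o(1),\qquad cL\le\xi_x\le CL,\tag{2}$$

$$\frac{c}{t/L+L\omega^2}\le S(q)\le\min\left\{S(0),\ \frac{C}{L\omega^2}+\frac{C}{\omega+1/L}\right\},\qquad\frac1t\int_t^{2t}S(0)\,dt'\le\frac{CL}{t},\tag{3}$$

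$$\xi_\perp^2\ge c\,t^{-1/2},\qquad\frac1t\int_t^{2t}\xi_\perp^2\,dt'\le C\,t^{-1/2}.\tag{4}$$

Throughout, $c$ and $C$ are positive constants independent of $t$ and $N$. Until the bounds on $h$ are proved, they are also independent of large $\Sigma$. A quantity is called *negligible* if it is smaller than every power of $t$.

Three standard tools will be used. The first is the FKG inequality [11]: increasing functionals of the heights are positively correlated, also when linear terms are added to $H$. Moreover, their conditional averages increase with the heights conditioned on. In terms of $\eta$, Eq. (1) is the planar Hamiltonian plus a line force term $-2\Sigma\alpha\sum_j\phi_j$. Hence the heights increase stochastically with $\alpha$, $S(q)\le S(0)$, and $dh/d\alpha=2\Sigma S(0)$. Since $w'(\eta)\le C+c\eta$, the heights also dominate those of a massive Gaussian field. Thus, with $\eta^\pm=\max(\pm\eta,0)$, every moment of $\eta^-$ is bounded.

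The second tool is reflection positivity in planes through or between rows [12]. It gives the chessboard estimate, for any functional $O\ge0$ of one row, and Gaussian domination:

$$\Big\langle\prod_{j=1}^mO[\eta_j]\Big\rangle\le\Big\langle\prod_{j=1}^NO[\eta_j]\Big\rangle^{m/N},\tag{5}$$

$$\Big\langle\exp\sum_j(f_j,a_j)\Big\rangle\le\exp\sum_j\frac{(f_j,f_j)}{2\Sigma}.\tag{6}$$

Here $(f,g)=\int fg\,dx$. We need two further consequences. Suppose $O_j$ is a fixed functional of rows $j$ and $j+1$ that changes sign when they are exchanged. Reflection positivity gives $\langle O_jO_k\rangle\le0$ for $j\ne k$. Because $\sum_k\langle O_jO_k\rangle\ge0$, these terms sum in modulus to at most $\langle O_j^2\rangle$. Therefore

$$\Big\langle\Big|\sum_jf_jO_j\Big|^2\Big\rangle\le2\langle O_0^2\rangle\sum_j|f_j|^2.\tag{7}$$

Next, let $V_j=V[\eta_j]$ be a function of $x$ that depends on row $j$ alone. Then

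$$\Sigma\,\big\langle(a_0,V_0)(a_0,V_1)\big\rangle\le\big\langle(V_0,V_1)\big\rangle.\tag{8}$$

To see this, replace $\eta_0,\eta_1$ by $\eta_0+rV_0,\ \eta_1+r'V_1$ in the positive-definite kernel $e^{-\Sigma(a_0,a_0)/2}$. Its mixed derivative at $r=r'=0$ is again positive definite, and equals the kernel times $\Sigma(V_0,V_1)-\Sigma^2(a_0,V_0)(a_0,V_1)$. The rest of the ring is also a positive-definite kernel, so the trace of the product is non-negative.

The third tool is integration by parts. For a compactly supported function $u$, define

$$\Gamma_j[u]=\int\big(u'\ell_j'+uF_j\big)\,dx,\qquad F_j=w'(\eta_j)-a_j+a_{j-1}.$$

If $\delta_jO$ is the derivative of $O$ when row $j$ is shifted in the direction $u$, then

$$\Sigma\,\langle\Gamma_j[u]\,O\rangle=\langle\delta_jO\rangle.\tag{9}$$

Taking $O$ to be powers of $\Gamma_j$ bounds all its moments, since $w''$ is bounded. The choice $u(x')=\frac14[(1-|x'-x|)^+]^2$ gives $\ell_j(x)=\frac12\int_{x-1}^{x+1}\ell_j+\Gamma_j[u]-(u,F_j)$. Taking differences in $j$ and using (6), we find that all moments of $a_j(x)$ are bounded too.

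We can now derive the first sum rule. The planar transfer operator is $e^{-\Sigma x\hat H}$, where $\hat H=\sum_j\hat H_j$ and

$$\hat H_j=-\frac{\partial_j^2}{2\Sigma^2}+\tfrac14(a_j^2+a_{j-1}^2)+w(\phi_j),\qquad\partial_j=\frac{\partial}{\partial\phi_j}.$$

Let $\Psi>0$ be its ground state, with energy $E$. For $w=0$ the spectrum begins at $E_f=\sum_q\omega/2\Sigma$, so $\theta^2/2=(E_f-E)/N$. The bound $w\ge w(0)$ and a product Gaussian trial state give

$$|w(0)|-C/\Sigma\le\theta^2/2\le|w(0)|.\tag{10}$$

As in two dimensions [8], the mid-point heights have probability density $\Phi^2$, where $\Phi\propto\Psi\exp(\Sigma\alpha\sum_j\phi_j)$. Agmon's theorem [13] states that $e^{b|\phi|}\Psi$ is square integrable when $b^2/2\Sigma^2<E_f-E$. So $\Phi$ decays exponentially for $\alpha<\theta$, which justifies the integrations by parts below.

Put $D=\sum_j\partial_j$ and $\hat H_f=\hat H-\sum_jw(\phi_j)-E_f$. The equation $\hat H\Psi=E\Psi$ becomes

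$$\Big(\hat H_f+\sum_jw(\phi_j)+\frac\alpha\Sigma D+Nt\Big)\Phi=0.$$

Multiply by $\Phi$ and integrate. The term in $D$ vanishes, and $\hat H_f$ factorizes mode by mode. With $s_j=\Sigma^{-1}\partial_j\ln\Phi$, and a subscript $q$ for the unitary Fourier transform in $j$, we obtain

$$-\langle w(\phi_j)\rangle=t+\Delta,\qquad\Delta=\frac1{2N}\sum_q\big\langle|\omega\phi_q+s_q|^2\big\rangle\ge0.\tag{11}$$

This exact identity replaces the MF equation $-w(h)=t$.

To use (11), we must show that the interface is rarely far below its mean height. Let $\alpha'<\alpha$, and let $\bar\phi$ be the mean of $\phi_j$ over a block of $m$ consecutive rows. By FKG, lowering $\alpha$ to $\alpha'$ outside the block makes small $\bar\phi$ more likely. The resulting measure is that at $\alpha'$, reweighted by $e^{2\Sigma(\alpha-\alpha')m\bar\phi}$. Jensen's inequality for its normalization gives

$$P\big(\bar\phi\le h(\alpha')-r\big)\le e^{-2\Sigma|\alpha-\alpha'|mr}.\tag{12}$$

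For $\alpha'>\alpha$, the same bound holds for the event $\bar\phi\ge h(\alpha')+r$. Across the wedge we have, for real $\lambda$,

$$\big\langle e^{\Sigma\lambda[\eta_j(0)-\eta_j(x)]}\big\rangle\le e^{\Sigma(\alpha+\lambda)^2|x|/2}.\tag{13}$$

Indeed, by (5) it suffices to insert the exponential in all rows and take the $N$th root. That average is the expectation, in the state $\Phi$, of $e^{-\Sigma|x|(\hat H-E)}$ conjugated by $\exp[\Sigma(\alpha+\lambda)\sum_j\phi_j]$. As in Davies' method [14], the conjugated $\hat H-E$ has symmetric part at least $-N(\alpha+\lambda)^2/2$, which proves (13).

Now suppose that $h(\alpha')\ge M$ and $\alpha-\alpha'\ge cM^{-2}$, with $M$ large and $N\ge M^2$. Take $m=\lceil M^{3/2}\rceil$. By (13), replacing each $\phi_j$ by $\int_0^1\eta_j\,dx$ changes $\phi_j-\bar\phi$ by an amount with an exponential tail. By (6), what remains has a Gaussian tail with variance at most $m/\Sigma$. Together with (12), and one more use of (13), this gives for any fixed $\gamma>0$

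$$P\big(\phi_j\le(1-\gamma)M\big)+\sup_{|x|\le c_1M}P\big(\eta_j(x)\le M/2\big)\le Ce^{-c\sqrt M},\tag{14}$$

where $c_1>0$ is a small constant.

The upper bound on $h$ follows at once. Suppose $h\ge(1+\epsilon)L$ at some small $t$. Increase $\alpha$ until $t$ has dropped to $(1-\epsilon')t$. The increase is at least $ct\ge cL^{-2}$, because $p\le2$. At the new angle, (14) gives $-\langle w\rangle\le(1+o(1))(1+\epsilon/2)^{-p}t$. For small fixed $\epsilon'$ this contradicts (11). Hence $h\le(1+o(1))L$.

For the lower bound we must control $\Delta$. Fix $R\le N$. For each mode $q$, take

$$u(x)=\frac{\cosh\omega(R-|x|)-1}{\cosh\omega R-1}\quad\text{for }|x|\le R,$$

and $u=0$ elsewhere, with the limit understood at $q=0$. Then $-u''+\omega^2u=2k\delta(x)-\nu1_{|x|<R}$, where $k=\omega\coth(\omega R/2)$ and $\nu=\omega^2/(\cosh\omega R-1)$. Consequently

$$2k\phi_q=\Gamma_q+\nu X_q-Q_q,\qquad X_j=\int_{-R}^R\ell_j\,dx,\quad Q_j=\big(u,w'(\eta_j)\big).\tag{15}$$

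Equation (9) implies $\mathsf E[\Gamma_j\mid\phi]=-2s_j$. With $\tau=\tanh(\omega R/2)$, we therefore have

$$\omega\phi_q+s_q=\tfrac12\,\mathsf E\big[\tau\nu X_q-\tau Q_q-(1-\tau)\Gamma_q\ \big|\ \phi\big].$$

The three terms are bounded by (6), by (9), and by the Cauchy–Schwarz and Parseval relations:

$$\langle|X_q|^2\rangle\le\frac{2R}{\Sigma\omega^2},\qquad\Sigma\langle|\Gamma_q|^2\rangle\le2k+2R\sup\langle|w''|\rangle,\qquad\frac1N\sum_q\langle|Q_q|^2\rangle\le4R^2\sup\langle w'^2\rangle.\tag{16}$$

The suprema are over $|x|\le R$. Both $R\tau^2\nu^2/\omega^2$ and $(1-\tau)^2k$ are at most $CR^{-1}e^{-\omega R}$. Also $1-\tau\le2e^{-\omega R}$ and $N^{-1}\sum_qe^{-\omega R}\le C/R$. Summing over $q$ gives

$$\Delta\le C\left[\frac1{\Sigma R^2}+\frac{\sup\langle|w''|\rangle}{\Sigma}+R^2\sup\langle w'^2\rangle\right].\tag{17}$$

On the other hand, for any $\gamma>0$ there is a $K$ such that $-w(\phi)\ge(1-\gamma)A(\phi^++K)^{-p}-C(\phi^-)^2$. Jensen's inequality and (11) then give

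$$(1-\gamma)A\,(h+K+C)^{-p}\le t+\Delta+C\langle(\phi^-)^2\rangle.\tag{18}$$

We prove $h\ge L/2$ by induction, halving $t$ at each step. If it holds at $2t$, then (14) applies at $t$ with $M=L(2t)/2$. So $\langle(\phi^-)^2\rangle$ is negligible, and (17) with $R=c_1M$ gives

$$\Delta\le C\big(\Sigma^{-1}L^{-2}+L^{-2p}\big)\le C\big(\Sigma^{-1}t^{2/p}+t^2\big).\tag{19}$$

Since $p\le2$, Eq. (18) with small $\gamma$ returns $h\ge L/2$, provided $\Sigma$ is large and $t\le t_0$. Here $t_0$ is small and independent of $\Sigma$.

To start the induction on $[t_0,2t_0]$, take $R=\Sigma^{-1/4}$ in (17), which gives $\Delta\le C\Sigma^{-1/2}$. Moreover, FKG, (10), and (11) at $\alpha=0$ give

$$\langle(\phi^-)^2\rangle\le\langle(\phi^-)^2\rangle_\pi\le C\langle w-w(0)\rangle_\pi\le C/\Sigma.$$

So (18) yields $h\ge L/2$ on this interval once $\Sigma\ge\Sigma_0$. Hence (19) holds for all $t\le t_0$, and (18) with arbitrary $\gamma$ gives the bounds on $h$ in (2). The transition is therefore continuous. From now on $\Sigma$ is fixed.

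The upper bounds on the fluctuations also come from (15), with the same $R=c_1M$. Put $V_j=uw''(\eta_j)$. By Taylor's theorem and (14), $Q_1-Q_0$ equals each of $(a_0,V_0)$ and $(a_0,V_1)$ up to a remainder of mean square $O(L^{-2p-4})$. Also $\langle(V_j,V_j)\rangle\le CL^{-2p-3}$. Equations (7) and (8) then give

$$\omega^2\langle|Q_q|^2\rangle\le2\langle(Q_1-Q_0)^2\rangle\le CL^{-2p-3}.$$

Insert this and (16) in (15), using $k\ge\max(\omega,2/R)$ and $\nu/k\le1/R$. The result is the upper bound on $S(q)$ in (3). Since $dh/d\alpha=2\Sigma S(0)$ and $dt=-\alpha\,d\alpha$, we have $\int_t^{2t}S(0)\,dt'\le CL$, which is the last part of (3). Summing over $q$ gives

$$\xi_\perp^2=\frac1N\sum_qS(q)\le\frac{S(0)}N+C\sqrt{\frac{S(0)}L}+C\ln L.\tag{20}$$

Averaging over $[t,2t]$ proves the upper bound in (4).

The lower bounds are harder, because they say that the contact lines move freely along the walls. As a preparation, we show that the wedge has negligible influence beyond a distance of order $L$. For $x>0$ the heights form a diffusion in the "time" $x$,

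$$d\eta_j=-v_j\,dx+\Sigma^{-1/2}dB_j,\qquad v_j=-\Sigma^{-1}\partial_j\ln\Psi=\alpha-s_j,$$

with generator $\mathcal L=-\Sigma\Psi^{-1}(\hat H-E)\Psi$. At fixed $N$ it relaxes exponentially to the planar state, since $\hat H$ has a gap. Its density at $x$ is $\rho_x\Psi^2$, where $\rho_x$ is increasing by FKG.

The initial density $\Phi^2$ is stationary for $\mathcal L+\alpha D$. So, if $O(x)$ is an increasing functional of the heights on $[x,x+1]$,

$$-\frac d{dx}\langle O(x)\rangle=\alpha\,\big\langle D\,\mathsf E[O(x)\mid\phi]\big\rangle\ge0.\tag{21}$$

Run backwards, the diffusion has drift $\Sigma^{-1}\partial_j\ln(\rho_x\Psi)\ge-v_j$ and is driven by another $N$-component Brownian motion $\tilde B$. Following Lyons and Zheng [15], we subtract the two equations to eliminate $v_j$. For $0\le x\le x'$,

$$\eta_j(x')-\eta_j(x)\le\frac{B_j[x,x']-\tilde B_j[x,x']}{2\sqrt\Sigma},\tag{22}$$

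where the brackets denote increments. Thus, moving outwards, the height above the wall can rise only by Brownian amounts.

Next we show that the interface does reach the wall. Choose $K_0>0$ with $w(K_0)\ge-\theta^2/4$. On the domain where all heights exceed $K_0$ we have $\hat H-E\ge N\theta^2/4$. So the planar probability that all rows exceed $K_0$ throughout $[0,x_1]$ is at most $e^{-\Sigma Nx_1\theta^2/4}$.

Put $\sigma=t/4\theta^2$. The height at angle $(1+\sigma)\alpha$ is at most $CL$, so $\langle\rho_0^{1+\sigma}\rangle_\pi\le e^{C\sigma NL}$. Take $x_1=\lceil K_1L\rceil$ with $K_1$ a large constant. By Hölder's inequality, the same event has probability at most $e^{-\sigma NL}$ in the wedge. By (5), the corresponding event for a block of $m=\lceil L^{3/2}\rceil$ rows has probability at most $e^{-\sigma mL}$, which is negligible.

Set $z=L^{2/5}$ and $d=L^{3/4}$, and call the mean of $\eta_j$ over $[x,x+d]$ its smoothed height at $x$. Outside an event of negligible probability, the following statements hold in the block for $0\le x\le2x_1$:

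- No row rises by more than $z$ over a distance up to $2d$. This follows from (22), as $z^2/d=L^{1/20}$.
- The block average of the rows never rises by more than $z$. This also follows from (22), as the variance is $O(x_1/m)$.
- At integer $x$, the smoothed heights of any two rows differ by at most $z$. This follows from (6), as the variance is $O(m/d)$.

Some row reaches $K_0$ at or before $x_1$. At the next integer its smoothed height is at most $K_0+z$, so the smoothed block average is at most $K_0+2z$. At $x_1$ that average is at most $K_0+3z$, and every smoothed height is at most $K_0+4z$. Hence $\eta_j(x_1+d)\le6z$.

By (12) with $m=1$, and (21), all moments of $\eta_j(x)$ are bounded by powers of $L$. It follows that $\langle\eta_j1_{\eta_j>6z}\rangle$ is negligible at $x_1+d$. By (21), the same is true at all larger $x$.

The rest of the decay uses the absence of a barrier in $w$. Let $\varrho(\eta)$ be the ratio of the wedge and planar densities of the single height $\eta_j(x)$, and put $f=\varrho-\varrho(0)$. By FKG, $f$ is increasing, so $f$, $\eta$ and $w'$ have the same sign. Equation (9) gives $\chi''=\langle w'\rangle$ for $x>0$, and $\langle w'\rangle_\pi=0$. Therefore

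$$\chi''=\langle w'f\rangle_\pi\ge0,\qquad\chi=\langle\eta f\rangle_\pi-\langle\eta\rangle_\pi\langle f\rangle_\pi.\tag{23}$$

We have $\langle|\eta|\rangle_\pi\le C$, by the height bound at a fixed $t$ and monotonicity in $\alpha$. The planar density is bounded, because (9) gives $|\langle O'(\eta)\rangle_\pi|\le C\sup|O|$. Hence $\langle|w'|\rangle_\pi\ge c$. Since $\langle w'\rangle_\pi=0$ and $|w'|\le C|\eta|$, both $\langle\eta^+\rangle_\pi$ and $\langle\eta^-\rangle_\pi$ are at least $c$.

On each half-line $|f|$ increases with $|\eta|$, so Chebyshev's association inequality gives $\langle|f|\rangle_\pi\le C\langle\eta f\rangle_\pi$. Thus $\chi\le C\langle\eta f\rangle_\pi$. Now $|\eta|\le Cz^{p+2}|w'|$ for $\eta\le6z$, and $f\le\varrho$. For $x\ge x_1+d$ we obtain

$$\chi\le CL^{8/5}\chi''+\text{negligible}.$$

As $\chi$ is bounded, the maximum principle shows that it decays on the scale $L^{4/5}\ll L$. We conclude that

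$$\chi(x)\ \text{is negligible for }x\ge R_1=2x_1.\tag{24}$$

This gives $\xi_x\le CL$. Convexity and $\chi'(0^+)=-\alpha$ give $\xi_x\ge cL$, which completes (2).

The second sum rule expresses the translational invariance of the walls in the $x$ direction. Define

$$e_j=\frac{\hat H_j\Psi}{\Psi}=\frac{\partial_jv_j}{2\Sigma}-\frac{v_j^2}2+\frac{a_j^2+a_{j-1}^2}4+w(\phi_j),\qquad\sum_je_j=E.\tag{25}$$

Direct calculation gives

$$[\hat H,\hat H_j]=-\frac{a_j(\partial_j+\partial_{j+1})-a_{j-1}(\partial_{j-1}+\partial_j)}{2\Sigma^2}.$$

Hence $\mathcal Le_j=I_{j-1}-I_j$, where $I_j=\frac12a_j(v_j+v_{j+1})$ is the shear stress. Its planar average vanishes by symmetry. Integrating along the diffusion,

$$e_j=\frac EN+J_j-J_{j-1},\qquad J_j=\int_0^\infty\mathsf E[I_j(x)\mid\phi]\,dx.\tag{26}$$

Take $g_j\propto\cos qj$ with $\sum_jg_j^2=1$. Let $s_g$, $e_g$, $\phi_g$, $\partial_g$ and $\hat H_g$ denote sums over $j$ weighted by $g_j$. For any function $O$ of $\phi$,

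$$\langle s_gO\rangle=-\langle\partial_gO\rangle/2\Sigma.\tag{27}$$

From the definition of $\Phi$, $e_g=\hat H_g\Phi/\Phi+\alpha s_g+\text{const}$. Also

$$\int(\partial_g\Phi)\,\hat H_g\Phi=-\tfrac12\langle[\partial_g,\hat H_g]\rangle=-\tfrac12\langle w'(\phi_j)\rangle,$$

because terms linear in $a_j$ average to zero. Evaluating $\langle s_ge_g\rangle$ in this way and from (26) gives the exact identity

$$\alpha\langle s_g^2\rangle=\frac{\langle w'(\phi_j)\rangle}{2\Sigma}-\sum_j(g_{j+1}-g_j)\langle s_gJ_j\rangle.\tag{28}$$

Equation (27) with $O=\phi_g$ gives the Cramér–Rao inequality

$$S(q)\,\langle s_g^2\rangle\ge1/4\Sigma^2.\tag{29}$$

By (14), $\langle w'(\phi_j)\rangle\le Ct/L$. It remains to bound the last term of (28), which contains the stiffness of the soft mode. We split the integral defining $J_j$ at $x=R_1$.

Both parts require a local formula for the drift. Shifting row $j$ by a multiple of $(1-r)^+$ in the path integral for $\Psi$ gives

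$$v_j=\mathsf E[\tilde v_j\mid\eta(x)],\qquad\tilde v_j=\eta_j(x)-\eta_j(x+1)+\int_0^1(1-r)F_j(x+r)\,dr.\tag{30}$$

A second shift expresses $\partial_jv_j$ as a bounded term minus $\Sigma$ times a conditional variance. So $\partial_jv_j\le C$, and (25) gives $\langle v_j^2\rangle\le C$ at every $x$. In particular, increments of $\eta_j$ over unit distances have bounded mean square.

The part of $J_j$ from $x<R_1$ equals $-\mathsf E[\mathcal J_j\mid\phi]$, where

$$\mathcal J_j=\int_0^{R_1}a_j\,db_j,\qquad b_j=\tfrac12(\eta_j+\eta_{j+1}).$$

The Itô and Stratonovich integrals agree, since $a_j$ and $b_j$ have independent Brownian parts. Apply (8) with the linear map $V\eta=1_{[0,R_1]}(x)\,[\eta(x+\varepsilon)-\eta(x-\varepsilon)]/2\varepsilon$. It reads

$$\langle(a_0,Vb_0)^2\rangle\le\tfrac14\langle(a_0,Va_0)^2\rangle+\Sigma^{-1}\langle(V\eta_0,V\eta_1)\rangle.$$

The quantity $(a_0,Va_0)$ telescopes to two boundary terms, each of bounded mean square.

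For the last term, fix $x\in[0,R_1]$ and choose $u$ with $u'(x')=\frac1{2\varepsilon}1_{|x'-x|<\varepsilon}-\frac121_{|x'-x|<1}$, so that $|u|\le\frac12$. Then $V\eta_j(x)=\Gamma_j[u]+Y_j$, where

$$Y_j=\tfrac12[\eta_j(x+1)-\eta_j(x-1)]-(u,F_j)+\text{a bounded constant}.$$

Using (9) once in each row gives $\langle V\eta_0(x)V\eta_1(x)\rangle=\langle Y_0Y_1\rangle+(u,u)/\Sigma\le C$, uniformly in $\varepsilon$. As $\varepsilon\to0$, $(a_0,Vb_0)$ tends to $\mathcal J_0$ in probability, so Fatou's lemma gives $\langle\mathcal J_0^2\rangle\le CL$.

Now $\mathcal J_j$ changes sign when its two rows are exchanged, and $\sum_j(g_{j+1}-g_j)^2=\omega^2$. By (7), this part contributes at most $C\omega\sqrt{L\langle s_g^2\rangle}$ to (28).

For $x>R_1$, use (30) to replace $I_j$ by $\frac12a_j(\tilde v_j+\tilde v_{j+1})$. Since $w''$ is bounded, each factor is a difference of increasing Lipschitz functionals of the nearby heights. By polarization, their product is a finite linear combination of increasing functionals $O=\pm(U^\pm)^2$, with $U$ increasing and Lipschitz. Each $\mathsf E[O\mid\phi]$ increases with every $\phi_j$. So (27) and (21) give

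$$\int_{R_1}^\infty\big|\big\langle s_g\,\mathsf E[O(x)\mid\phi]\big\rangle\big|\,dx\le\frac{\max_j|g_j|}{2\Sigma\alpha}\Big(\langle O(R_1)\rangle-\langle O\rangle_\pi\Big).$$

Stochastic domination lets us couple the wedge and planar interfaces so that the first lies above the second. Then $U-U_\pi\ge0$ has mean at most $C\chi(R_1)$. Since $O-O_\pi\le(U-U_\pi)(|U|+|U_\pi|)$, the Cauchy–Schwarz inequality bounds the bracket by $\chi(R_1)^{1/2}$ times a power of $L$. This is negligible by (24). Finally, $\max_j|g_j|\sum_j|g_{j+1}-g_j|\le C$, so this part of (28) is negligible uniformly in $N$.

We have shown that $\langle s_g^2\rangle\le Ct/L+C\omega\sqrt{L\langle s_g^2\rangle}$, and hence

$$\langle s_g^2\rangle\le C\big(t/L+L\omega^2\big).$$

With (29), this is the lower bound in (3). The modes with $\omega\le\sqrt t/L$ form a fraction at least $c\sqrt t/L$ of all modes, and each has $S(q)\ge cL/t$. Therefore

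$$\xi_\perp^2\ge c\,\frac{\sqrt t}{L}\cdot\frac Lt=c\,t^{-1/2}.$$

The length $L$, which carries the dependence on $p$, has cancelled. This completes the proof of the theorem. ∎

The exponents can now be read off. Equation (2) gives $\beta_0=\nu_x=1/p$. By (3) and Markov's inequality, $S(0)\le KL/t$ on all but a fraction $C/K$ of each interval $[t,2t]$, for any large $K$. On that set, (3), (4) and (20) show that $\xi_\perp t^{1/4}$ and $\xi_y\,t^{1/p+1/2}$ lie between positive constants depending on $K$. In this sense $\nu_\perp=1/4$ and $\nu_y=1/p+1/2$.

Two comments concern the scope of these results. First, only the binding potential at the filling temperature enters. The theorem therefore also covers walls that develop a barrier at a higher temperature and wet discontinuously, as proposed in [1]. The sum rules themselves need neither large $\Sigma$ nor $p\le2$. Equation (11), and Eqs. (28) and (29) at $q=0$, turn two MF equations into exact inequalities:

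$$-\langle W(\phi_j)\rangle\ge\tfrac12\Sigma(\theta^2-\alpha^2),\qquad S(0)\ge\frac{\alpha}{2\langle W'(\phi_j)\rangle}.$$

Second, some things are not proved. We have not computed $\Sigma_0$ or treated a strictly hard wall. We have not excluded narrow ranges of $t$ in which $S(0)$ and $\xi_\perp$ are anomalously large. We also make no claim about the exponents for $p>2$. Our bound on $\Delta$ contains a term of order $h^{-2}$, which comes from capillary waves with wavelengths comparable to the width of the meniscus. For $p=2$ it is of the same order as $w(h)$, which is why (2) only brackets the amplitude. For $p>2$ it is larger, and the induction does not close.

To conclude, the unreduced interfacial model of a 3D wedge has a continuous filling transition for $0<p\le2$ at any sufficiently large fixed stiffness, with a roughness exponent $1/4$ that does not depend on $p$. For dispersion forces, the predictions $\beta_0=\nu_x=1/2$, $\nu_\perp=1/4$ and $\nu_y=1$ hold without the MF or breather-mode approximations.
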